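\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}

\title{On the maximal arcs of degree four in a Galois plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the maximal arcs of degree $4$ in $PG(2,q)$, that is, the nonempty point sets meeting every line in $0$ or $4$ points. For every $q=2^h\ge 8$ they are exactly the duals of Mathon's arcs of degree $q/4$. Such a classification was previously known only for $q\le 16$. The proof differentiates the R\'edei polynomial of the arc, which is a fourth power in every direction, and shows that its Sz\H{o}nyi complement is a product of conics. Together with a theorem of Fiedler, Leung and Xiang, our result implies that for $q\ge 1024$ every maximal arc of degree $4$ or $q/4$ is a Denniston arc.
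\end{abstract}

\section{Introduction}

Let $K$ be a nonempty set of points in the Desarguesian plane $PG(2,q)$ with at most $n$ points on any line. Barlotti \cite{bar} observed that $|K|\le (n-1)q+n$, with equality exactly when every line contains $0$ or $n$ points of $K$. In that case $K$ is a \emph{maximal arc of degree $n$}, and the two kinds of lines are its \emph{external lines} and its \emph{secants}. Suppose that $1<n<q$. Every point outside $K$ then lies on $q/n$ external lines, so these lines form a maximal arc of degree $q/n$ in the dual plane, the \emph{dual} of $K$. Ball, Blokhuis and Mazzocca \cite{bbm} proved that $q$ must be even. From now on $q=2^h$, and $\Tr$ is the trace from $GF(q)$ to $GF(2)$.

Maximal arcs exist for every divisor $n$ of $q$. Denniston's arcs \cite{den} are the sets $\{(a,b)\colon Q(a,b)\in V\}\subset AG(2,q)$, where $Q$ is an irreducible binary quadratic form and $V$ is an additive subgroup of $GF(q)$ of order $n$. Further examples are due to Thas \cite{th} and Mathon \cite{mat}. Mathon starts with an additive subgroup $\Lambda$ of $GF(q)$ and additive maps $\alpha,\beta\colon\Lambda\to GF(q)$ such that
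\begin{equation}\label{forms}
Q_\lambda(X,Y)=\alpha(\lambda)X^2+\lambda XY+\beta(\lambda)Y^2
\end{equation}
is irreducible over $GF(q)$ for every nonzero $\lambda\in\Lambda$. Equivalently, $\Tr(\alpha(\lambda)\beta(\lambda)/\lambda^2)=1$ for these $\lambda$. We call $\mathcal Q=\{Q_\lambda\colon\lambda\in\Lambda\}$ an \emph{anisotropic group}. The associated \emph{Mathon arc}, of degree $|\Lambda|$, consists of the origin and the conics $Q_\lambda(X,Y)=\lambda^2$ with $\lambda\ne0$. We use the names Denniston arc and Mathon arc for all projectively equivalent sets.

Much less is known about classification. The maximal arcs of degree $2$ are the hyperovals, which come in many families and have been classified only for $q\le64$, see \cite{pr,van}. For degree $4$, Ball and Blokhuis \cite{bb} combined polynomial identities with a computer search to show that all examples in $PG(2,16)$ are Denniston arcs. To our knowledge, there has been no degree $n>1$ for which the maximal arcs were classified in infinitely many planes of even order.

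We settle the case $n=4$ for all $q$. Our starting point is the method of Di Benedetto, Solymosi and White \cite{dsw} for counting the directions of a Cartesian product. In one direction the R\'edei polynomial of such a set is a perfect power. They multiply it by Sz\H{o}nyi's complementary polynomial \cite{sz}, differentiate, and compare degrees. The R\'edei polynomial of a maximal arc is a perfect power in every direction, a fact that also underlies \cite{bb,bbm}. For degree $4$ we find that derivatives and the complementary polynomial determine the structure completely. For an anisotropic group $\mathcal Q$, put
\[K(\mathcal Q)=\{(a,b)\in AG(2,q)\colon \Tr Q(a,b)=0\text{ for all }Q\in\mathcal Q\}.\]

\begin{theorem}\label{main}
Let $q=2^h\ge8$. A subset of $PG(2,q)$ is a maximal arc of degree $4$ if and only if it is projectively equivalent to $K(\mathcal Q)$ for an anisotropic group $\mathcal Q$ of order $q/4$.
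\end{theorem}

The set $K(\mathcal Q)$ is the dual of the Mathon arc of $\mathcal Q$, so the new part of Theorem~\ref{main} is that no other examples exist. In the dual plane it reads as follows.

\begin{cor}\label{dual}
Let $q=2^h\ge8$. Every maximal arc of degree $q/4$ in $PG(2,q)$ is a Mathon arc. In particular, it consists of $q/4-1$ disjoint conics and their common nucleus.
\end{cor}

Fiedler, Leung and Xiang \cite{flx} proved that if $h\ge7$ and $h\ne9$, then a Mathon arc in $PG(2,2^h)$ that is not a Denniston arc has degree at most $2^{\lfloor h/2\rfloor+2}$. (Their $\{p,q\}$-maps are our pairs $\alpha(\lambda)/\lambda$, $\beta(\lambda)/\lambda$.) In large planes this leaves only one family.

\begin{cor}\label{denn}
Let $q=2^h\ge1024$. Every maximal arc of degree $4$ or $q/4$ in $PG(2,q)$ is a Denniston arc.
\end{cor}

The columns of a generator matrix of a linear $[3q+4,3,3q]_q$ code form a maximal arc of degree $4$, and conversely. Theorem~\ref{main} therefore also classifies these codes, which meet the Griesmer bound.

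\section{R\'edei polynomials}

Let $S=\{(a_i,b_i)\colon 1\le i\le |S|\}$ be a subset of $AG(2,q)$. Its R\'edei polynomial is
\[H_S(x,y)=\prod_i L_i,\qquad\text{where } L_i=x+a_iy+b_i.\]
The line $Y=mX+c$ contains $(a_i,b_i)$ exactly when $L_i(c,m)=0$. Put
\[A=y^q+y,\qquad B=x^q+x,\qquad\text{so that}\qquad L_i^q+L_i=B+a_iA.\]
We will often use that a polynomial of degree less than $q$ in $y$ is zero if it becomes zero under every substitution $y=m\in GF(q)$, and likewise for $x$. For a function $w\colon S\to GF(q)$, define
\[N_w(x,y)=\sum_i w(a_i,b_i)\,(1+L_i^{q-1}).\]
The value $N_w(c,m)$ is the sum of $w$ over the points of $S$ on the line $Y=mX+c$. If all these sums vanish, then $N_w$ is the zero polynomial.

Our first lemma uses the derivation $B\partial_x+A\partial_y$. It is familiar from the work of St\"ohr and Voloch \cite{sv}, and a version of it is applied to products of linear forms in \cite{dlz}.

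\begin{lemma}\label{even}
Suppose that every line meets $S$ in an even number of points. Then there is a polynomial $E\in GF(q)[x,y]$ such that
\[\partial_xH_S=AE^2,\qquad \partial_yH_S=BE^2.\]
In particular, either $E=0$ or $2\deg E\le |S|-q-1$.
\end{lemma}

\begin{proof}
We have $B\,\partial_xH_S+A\,\partial_yH_S=H_S\sum_i(L_i^q+L_i)/L_i=H_SN_1=0$. Since $A$ and $B$ are coprime, $\partial_xH_S=AD$ and $\partial_yH_S=BD$ for some polynomial $D$. In characteristic two $\partial_x^2=\partial_y^2=0$, so $\partial_xD=\partial_yD=0$. Hence $D$ is a square.
\end{proof}

For the rest of this section $q\ge 8$, and $K$ is a maximal arc of degree $4$, so that $|K|=3q+4$. Whenever the line at infinity is external we write $H=H_K$. The next lemma is in the spirit of Segre's lemma of tangents \cite{seg}.

\begin{lemma}\label{par}
The plane can be coordinatized so that $(0,0)\in K\subset AG(2,q)$ and the four points of $K$ on each secant have sum zero. In such coordinates $\partial_xH=\pi A^3$ for a nonzero constant $\pi$.
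\end{lemma}

\begin{proof}
Begin with any external line at infinity, and let $a,b\in GF(q)$. The polynomial $H(ay+b,y)=\prod_i((a+a_i)y+b+b_i)$ is zero if $(a,b)\in K$. Otherwise its roots are the slopes of the nonvertical secants through $(a,b)$, each with multiplicity four. In both cases
\begin{equation}\label{fourth}
H(ay+b,y)\in GF(q)[y^4].
\end{equation}
Let $E$ be given by Lemma~\ref{even}, so $\deg E\le q+1$. By (\ref{fourth}), the quadratic part of the Taylor expansion of $H$ at any point of $GF(q)^2$ vanishes on all vectors $(a,1)$, and is therefore zero. Its mixed coefficient is the value of $\partial_y\partial_xH=E^2$. Thus $E$ vanishes on $GF(q)^2$, and division by $A$ and $B$ gives $E=l_1A+l_2B$ with $\deg l_1,\deg l_2\le1$.

Now substitute $x=a_iy+b_i$, so that $L_i=0$ and $B=a_iA$. Every line through $(a_i,b_i)$ contains three more points of $K$, and so
\begin{equation}\label{online}
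A^3(l_1+a_il_2)^2=\partial_xH=\prod_{j\ne i}\bigl((a_i+a_j)y+b_i+b_j\bigr)=\pi_iA^3
\end{equation}
for a nonzero constant $\pi_i$. Hence $l_1+a_il_2$ becomes constant under this substitution. Its coefficient of $y$ is a polynomial of degree at most two in $a_i$, in which $a_i^2$ has coefficient $\partial_xl_2$. The $a_i$ take more than two values, so $\partial_xl_2=0$. Setting $y=0$ gives
\[\sqrt{\pi_i}=l_1(b_i,0)+a_il_2(0,0)=\psi(a_i,b_i,1),\]
where $\psi$ is a linear form that does not depend on $i$.

Let $I$ be the set of the four indices belonging to a secant $Y=mX+c$. Dividing (\ref{online}) by $(y+m)^3$ and putting $y=m$, we find
\begin{equation}\label{pi}
\pi_i=U\prod_{j\in I\setminus\{i\}}(a_i+a_j)\quad\text{for } i\in I,\qquad\text{where } U=\prod_{j\notin I}L_j(c,m).
\end{equation}
For a vertical secant $X=a$, the leading coefficient of (\ref{online}) gives the same formula with $b_i+b_j$ in place of $a_i+a_j$ and with $U=\prod_{j\notin I}(a+a_j)$. In either case Lagrange interpolation shows that $\sum_{i\in I}g(a_i,b_i)/\pi_i=0$ for every polynomial $g$ of degree at most two. Taking for $g$ the products of $\psi(X,Y,1)$ with $X$, $Y$ and $1$, we obtain
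\[\sum_{i\in I}\frac{(a_i,b_i,1)}{\psi(a_i,b_i,1)}=0.\]
The line $\psi=0$ is external, because no $\pi_i$ is zero. Moving it to infinity and translating a point of $K$ to the origin proves the first assertion.

Equations (\ref{online}) and (\ref{pi}) also hold in the new coordinates. The four points on a secant now form a coset of an additive group, so $\pi_i$ is the same for all of them. Any two points of $K$ lie on a secant, hence all the $\pi_i$ have a common value $\pi$. Then $\partial_xH+\pi A^3$ is divisible by each $L_i$ and has degree less than $|K|$, so it is zero.
\end{proof}

We keep the coordinates of Lemma~\ref{par}. For $1\le r\le h-1$, let $\Pi_r=N_w$ with $S=K$ and $w(a,b)=a^{1+2^r}$. This polynomial vanishes at $(c,m)$ if the line $Y=mX+c$ is external. If the line is a secant, then the first coordinates of its four points form a coset of a group $\{0,s,t,s+t\}$, and
\begin{equation}\label{values}
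\Pi_r(c,m)=st^{2^r}+ts^{2^r}.
\end{equation}
Many coefficients of $\Pi_r$ vanish. We show this by looking at binary digits, as in Glynn's criterion for hyperovals \cite{gl}.

\begin{lemma}\label{lac}
The polynomial $\Pi_r$ has degree at most $q-2-2^r$ and involves only even powers of $x$. Regarded as a polynomial in $u=x^2$ and $y$, it satisfies $\partial_u\partial_y\Pi_r=0$.
\end{lemma}

\begin{proof}
Call nonnegative integers \emph{disjoint} if no two of them have a binary digit $1$ in the same position. If $w$ sums to zero over $K$, then expanding $L_i^{q-1}=L_iL_i^2\cdots L_i^{q/2}$ gives
\[N_w=\sum_{e,j,l}x^ey^j\sum_{(a,b)\in K}w(a,b)\,a^jb^l,\]
where $e,j,l$ are disjoint and $e+j+l=q-1$. An additive function $w$ sums to zero on every secant, and hence over $K$. So $N_w=0$, which means that
\begin{equation}\label{moments}
\sum_{(a,b)\in K}w(a,b)\,a^jb^l=0\qquad\text{if $w$ is additive and $j,l<q$ are disjoint.}
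\end{equation}

The function $a^{1+2^r}$ is constant on vertical lines, so it too sums to zero over $K$. The coefficient of $x^ey^j$ in $\Pi_r$, with $e,j,l$ as above, is therefore $\sum_K a^{1+2^r+j}b^l$. By (\ref{moments}) it vanishes in each of the following cases.
\begin{enumerate}[i.]
\item Either $e$ is odd, or $e\equiv2\pmod4$ and $j$ is odd. Then $j+1<q$ is disjoint from $l$, and we take $w=a^{2^r}$.
\item $l<2^r$ and $j+2^r<q$. Then $j+2^r$ is disjoint from $l$, and we take $w=a$.
\item $l<2^r$ and $j+2^r\ge q$. Then $j+2^r-q$ is disjoint from $l$, and we take $w=a^{1+q}=a^2$.
\item $l=2^r$. We take $w=b^{2^r}$, after reducing the exponent of $a$ by means of $a^q=a$.
\end{enumerate}
The last three cases give the bound on the degree, and the first gives the other two assertions.
\end{proof}

From now on we regard $\Pi_r$ as a polynomial in $u$ and $y$. We give $u$ weight $2$ and $y$ weight $1$, so that weight is the same as degree in $x,y$. Put
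\[d=q/4,\qquad f(u,y)=\Pi_{h-1}.\]
The weight of $f$ is at most $2d-2$. By (\ref{values}), both $f^2$ and $\Pi_1$ take the value $st(s+t)\ne0$ at a secant, and both vanish at external lines. Their weights are less than $q$, so $\Pi_1=f^2$.

Of the $q$ lines with slope $m$, exactly $3q/4+1$ are secants and $d-1$ are external. Thus $f(u,m)$ is a nonzero polynomial of degree at most $d-1$ with $d-1$ distinct roots. The coefficient of $u^{d-1}$ in $f$ has weight zero, so it is a nonzero constant $\gamma$, and for all $m\in GF(q)$ we have
\begin{equation}\label{compl}
f(u,m)=\gamma\prod_{c\colon Y=mX+c\text{ external}}(u+c^2),\qquad H(x,m)\,f(x^2,m)^2=\gamma^2(x^q+x)^4.
\end{equation}
In other words, $f$ plays the role of Sz\H{o}nyi's complementary polynomial. If $Y=mX+c$ is a secant, divide the second identity by $(x+c)^4$ and put $x=c$. This gives $Ust(s+t)=\gamma^2$, and so $\pi=\gamma^2$ by (\ref{pi}).

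Finally, divide $\Pi_r$ by $f$ as a polynomial in $u$. The remainder has weight less than $q$, and by (\ref{compl}) it becomes zero under every substitution $y=m\in GF(q)$. Hence $f$ divides each $\Pi_r$. The quotients will allow us to factorize $f$.

\section{Maximal arcs of degree four}

We continue with the notation of the previous section. For $0\le j\le h-2$ put $C_j=\Pi_{j+1}/f$, and define
\[P(u,y,T)=\sum_{j=0}^{h-2}C_j(u,y)\,T^{2^j}.\]
Here $C_0=f$, $C_{h-2}=1$, and $C_j$ has weight at most $2(d-2^j)$. So $P$ is additive and monic of degree $d$ in $T$, and it has weight $2d$ if $T$ is given weight $2$. Since $N_w=0$ for the additive function $w=a^{1+q}=a^2$, for every $T\in GF(q)$ we have
\begin{equation}\label{trace}
f(x^2,y)\,P(x^2,y,T)=\sum_i a_i\Tr(a_i^2T)\,(1+L_i^{q-1}).
\end{equation}

\begin{lemma}\label{key}
Let $c,m\in GF(q)$.
\begin{enumerate}[(a)]
\item If $Y=mX+c$ is a secant, then all roots of $P(c^2,m,T)$ lie in $GF(q)$.
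\item If $Y=mX+c$ is external, then at $(u,y)=(c^2,m)$ we have, as polynomials in $T$,
\[(\partial_yP)^2=\partial_uf\cdot P\qquad\text{and}\qquad \partial_uf\cdot\partial_yP=\partial_yf\cdot\partial_uP.\]
\end{enumerate}
\end{lemma}

\begin{proof}
At a secant, (\ref{values}) gives $fP=s\Tr(t^2T)+t\Tr(s^2T)$ for $T\in GF(q)$. This vanishes for $q/4=d$ values of $T$, while $f\ne0$. Part (a) follows.

By Lemma~\ref{lac}, the operator $\partial_u\partial_y$ annihilates both $f$ and $fP$. Expanding $\partial_u\partial_y(fP)$ at a zero of $f$ gives the second identity in (b).

Both sides of the first identity have degree less than $q$ in $T$, so it is enough to prove it for a fixed $T\in GF(q)$. Split $K$ into $K_0$ and $K_1$ according to the value of $\Tr(a^2T)$. This function is additive, so both parts meet every line in an even number of points. Let $H_0,H_1$ be their R\'edei polynomials, and let $E_0,E_1$ be given by Lemma~\ref{even}. Differentiating $H=H_0H_1$ with respect to $x$ and using $\partial_xH=\gamma^2A^3$, we obtain
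\[E_0^2H_1+E_1^2H_0=\gamma^2A^2.\]
Put $\Phi=E_1^2/H_1$. Multiplication by $\Phi$ turns this into
\begin{equation}\label{prod}
(E_0E_1)^2=H\Phi^2+\gamma^2A^2\Phi.
\end{equation}
When $y$ is given any value in $GF(q)$, we have $1+L_i^{q-1}=B/L_i$, and (\ref{trace}) becomes
\begin{equation}\label{fibre}
fP=B\,\frac{\partial_yH_1}{H_1}=B^2\Phi.
\end{equation}
For these values of $y$, equations (\ref{compl}), (\ref{prod}) and (\ref{fibre}) give $(E_0E_1)^2=H\Phi^2=\gamma^2P^2$, that is, $E_0E_1=\gamma P$. Now $E_0E_1$ has degree at most $q/2+1$ by Lemma~\ref{even}, and $P(x^2,y,T)$ has degree at most $q/2$. Both degrees are less than $q$, so $E_0E_1=\gamma P$ identically in $x$ and $y$. Therefore
\begin{equation}\label{square}
\gamma^2P^2=H\Phi^2+\gamma^2A^2\Phi.
\end{equation}

Put $x=c$ in (\ref{square}) and expand in powers of $y+m$. This is possible because the line $Y=mX+c$ is external, so that $H_1(c,m)\ne0$. By (\ref{fourth}), $H(c,y)$ is a polynomial in $y^4$. The derivative $\partial_yH_1=BE_1^2$ vanishes for $x=c$, so $H_1(c,y)$ is a polynomial in $y^2$, and $\Phi(c,y)^2$ is a rational function of $y^4$. Consequently $H\Phi^2$ contributes nothing to the coefficient of $(y+m)^2$, and this coefficient yields
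\[(\partial_yP)^2=\Phi(c,m)\qquad\text{at }(u,y)=(c^2,m).\]
On the other hand, take $y=m$ in (\ref{fibre}), divide by $(x+c)^2=u+c^2$, and put $x=c$. We get $\partial_uf\cdot P=\Phi(c,m)$ at the same point, which completes the proof.
\end{proof}

We also need the external lines of $K(\mathcal Q)$. The following is Mathon's construction \cite{mat} in dual form, and we include its short proof.

\begin{lemma}\label{conv}
Let $\mathcal Q$ be an anisotropic group of order $q/n$. The line through $(a,b)$ with direction vector $(v,w)$ misses $K(\mathcal Q)$ if $Q_\lambda(v,w)=\lambda^2(aw+bv)^2$ for some nonzero $\lambda\in\Lambda$. Otherwise it contains exactly $n$ points of $K(\mathcal Q)$. In particular, $K(\mathcal Q)$ is a maximal arc of degree $n$, and its dual is the Mathon arc of $\mathcal Q$.
\end{lemma}

\begin{proof}
Put $\delta=aw+bv$ and $\varepsilon(\lambda)=\sqrt{Q_\lambda(v,w)}+\lambda\delta$. The map $\varepsilon$ is additive, and
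\[\Tr Q_\lambda(a+tv,b+tw)=\Tr Q_\lambda(a,b)+\Tr(t\,\varepsilon(\lambda)).\]
If $\varepsilon$ is injective, then a basis of $\Lambda$ imposes independent affine conditions over $GF(2)$ on $t$, and there are $q/|\Lambda|=n$ solutions. Suppose instead that $\varepsilon(\lambda)=0$ for some $\lambda\ne0$. Then $\delta\ne0$, so the line avoids the origin, and
\[Q_\lambda(a+tv,b+tw)=(\lambda\delta t)^2+\lambda\delta t+Q_\lambda(a,b)\]
has no root $t\in GF(q)$. Its trace is then $1$ for every $t$, and the line misses $K(\mathcal Q)$.

As $K(\mathcal Q)$ contains the origin, it is a maximal arc. Its external lines are the line at infinity and the lines $wX+vY=1$ with $Q_\lambda(v,w)=\lambda^2$ for some nonzero $\lambda\in\Lambda$. In the coordinates $(v,w)$ they form the Mathon arc of $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One implication is contained in Lemma~\ref{conv}. For the other, let $K$ be a maximal arc of degree $4$, with $f$ and $P$ as above. Fix $m\in GF(q)$, and let $\Gamma$ be the curve $P(u,m,T)=0$ in the $(u,T)$-plane over the algebraic closure of $GF(q)$. It has degree $d$. It has no repeated component, since $P$ is monic in $T$ and $\partial_TP=f(u,m)\ne0$.

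Let $c^2$ be one of the $d-1$ roots of $f(u,m)$, and evaluate everything at $(u,y)=(c^2,m)$. By (\ref{compl}) we have $\partial_uf\ne0$. The first identity of Lemma~\ref{key}(b) shows that $\partial_yP$ is a nonzero polynomial in $T$, and the second then shows that $\partial_yf\ne0$. Together they imply that $P$ is a nonzero constant multiple of $(\partial_uP)^2$. So $\partial_uP$ has degree $d/2$ in $T$. Its roots are distinct, because its derivative with respect to $T$ is $\partial_uf$. At each of these roots $P=\partial_uP=\partial_TP=0$. Letting $c$ vary, we conclude that $\Gamma$ has at least
\[(d-1)\cdot\frac d2=\binom d2\]
singular points.

If the irreducible components of $\Gamma$ have degrees $e_1,\ldots,e_k$, then by the genus formula and B\'ezout's theorem the number of its singular points is at most
\[\sum_i\binom{e_i-1}{2}+\sum_{i<j}e_ie_j=\binom d2-\sum_i(e_i-1).\]
Hence $\Gamma$ is a union of $d$ lines, and they have the form $T=\mu u+\tau$ because $P$ is monic in $T$. There are at least two secants of slope $m$, so Lemma~\ref{key}(a) shows that $\mu,\tau\in GF(q)$ for each of these lines.

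The coefficient of $u^{d-2^j}$ in $C_j$ is a constant $\gamma_j$, and the slopes $\mu$ are the roots of $\sum_j\gamma_j\mu^{2^j}$. Since $\gamma_0=\gamma\ne0$, they are distinct and form an additive group $M$ of order $d$, which does not depend on $m$. For $\mu\in M$, let $\gamma\,\tau_\mu(y)$ be the coefficient of $u^{d-1}$ in $P(u,y,\mu u)$. Then $\tau_\mu\in GF(q)[y]$ has degree at most two and depends additively on $\mu$. If $T=\mu u+\tau$ is a component of $\Gamma$, then
\[P(u,m,\mu u)+P(u,m,\tau)=0,\]
and the coefficient of $u^{d-1}$ gives $\tau=\tau_\mu(m)$. Thus
\[P(u,y,T)=\prod_{\mu\in M}\bigl(T+\mu u+\tau_\mu(y)\bigr)\]
holds for every $y=m\in GF(q)$. Both sides have weight $2d<q$, so it holds identically. Comparing the coefficients of $T$ gives the factorization
\begin{equation}\label{fact}
f(u,y)=\prod_{\mu\in M\setminus\{0\}}\bigl(\mu u+\tau_\mu(y)\bigr).
\end{equation}

Fix a nonzero $\mu\in M$. Let $\lambda$ be the coefficient of $y$ in $\tau_\mu$, and write $f=(\mu u+\tau_\mu(y))R$. Choose $c,m\in GF(q)$ with $\mu c^2=\tau_\mu(m)$. Then $f(c^2,m)=0$, so the line $Y=mX+c$ is external. At $(c^2,m)$ we have
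\[\partial_uf=\mu R\ne0,\qquad \partial_yf=\lambda R,\qquad C_1=R.\]
The coefficient of $T^2$ in the first identity of Lemma~\ref{key}(b) reads $(\partial_yf)^2=\partial_uf\cdot C_1$, and hence $\lambda^2=\mu$.

Put $\Lambda=\{\sqrt\mu\colon\mu\in M\}$, and define binary quadratic forms by $Q_\lambda(1,y)=\tau_{\lambda^2}(y)$ for $\lambda\in\Lambda$. These have the shape (\ref{forms}), with $\alpha$ and $\beta$ additive. By (\ref{compl}) and (\ref{fact}), the line $Y=mX+c$ is external to $K$ if and only if
\[Q_\lambda(1,m)=\lambda^2c^2\qquad\text{for some nonzero }\lambda\in\Lambda.\]
No line through the origin is external. For $\lambda\ne0$ the nonconstant polynomial $Q_\lambda(1,y)$ therefore has no root in $GF(q)$, and so $Q_\lambda$ is irreducible. Thus $\mathcal Q=\{Q_\lambda\colon\lambda\in\Lambda\}$ is an anisotropic group of order $q/4$.

By Lemma~\ref{conv}, $K$ and $K(\mathcal Q)$ are maximal arcs of degree $4$ with the same external lines of the form $Y=mX+c$. An affine point outside either arc lies on $q/4\ge2$ of its external lines, and at least one of them is not vertical. It follows that $K=K(\mathcal Q)$.
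\end{proof}

The two corollaries now follow by duality.

\begin{proof}[Proof of Corollaries~\ref{dual} and~\ref{denn}]
A maximal arc of degree $q/4$ is the dual of a maximal arc of degree $4$. By Theorem~\ref{main} and Lemma~\ref{conv}, it is a Mathon arc. If $h\ge10$, then $h-2>\lfloor h/2\rfloor+2$, so it is a Denniston arc by the theorem of \cite{flx} quoted in the introduction.

It remains to recall why the dual of a Denniston arc $\{(a,b)\colon Q(a,b)\in V\}$ is again a Denniston arc. Scale $Q$ and $V$ so that the coefficient of $XY$ in $Q$ is $1$, and let $\Lambda$ be the orthogonal complement of $V$ under the trace form. The arc is then $K(\mathcal Q)$ for $\mathcal Q=\{\lambda Q\colon\lambda\in\Lambda\}$. By Lemma~\ref{conv} its dual is $\{(v,w)\colon Q(v,w)\in\Lambda\}$.
\end{proof}

\section{Concluding remarks}

Some lower bound on $q$ is needed in Corollary~\ref{denn}. For $q=32$ and $q=64$ there are Mathon arcs of degree $q/4$ that are not Denniston arcs \cite{flx,mat}, and the same is then true of their duals. Theorem~\ref{main} applies to $q=128$, $256$ and $512$, but we have not decided whether all anisotropic groups of order $q/4$ give Denniston arcs in these three planes. Since the hyperovals of $PG(2,32)$ are known \cite{pr}, every nontrivial maximal arc in that plane is a known hyperoval, a Mathon arc of degree $8$, or the dual of one of these.

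For $q=16$ we recover the result of \cite{bb} without a computer. Here $|\Lambda|=4$, so $\alpha$ and $\beta$ are linear combinations of $\lambda$ and $\lambda^2$. Consequently $\Tr Q_\lambda(a,b)=\Tr(\lambda\, g(a,b))$ for a single polynomial $g$ of degree two, in which $ab$ has coefficient $1$. A translation removes the linear part of $g$. The arc becomes $\{(a,b)\colon Q(a,b)\in v+V\}$, where $Q$ is a nondegenerate quadratic form and $V$ is an additive group of order $4$. If $Q$ is reducible, this set has $60$ or $76$ points. If $Q$ is irreducible and $v\notin V$, it has $68$ points. Since the arc has $52$ points, $Q$ is irreducible and $v\in V$, so it is a Denniston arc.

Our argument depends on the degree being $4$ from Lemma~\ref{par} onwards, since this is what makes the form $\psi$ linear. It gives no classification of hyperovals, and the degrees $n$ with $8\le n\le q/8$ remain open.

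\end{document}
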